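\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\sM}{\mathscr M}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\ol}{\overline}

\title{\bf A linear road to AdS vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We solve the AdS$_4$ vacuum equations of the $\cN=2$ gauged
supergravities associated with type II flux compactifications, for any
special K\"ahler manifold of vector multiplets and general electric and
magnetic fluxes. The solution is complete when the only hypermultiplet is the
universal one. With more hypermultiplets it covers all vacua with
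$D_i\cP_+=D_{\bar\imath}\cP_-=0$. Once one gaugino shift is chosen, the other
obeys a linear equation, and generically a single real condition is left. We
deduce that supersymmetry breaking requires a non-positive bisectional
curvature, construct new families of vacua for every cubic prepotential, and
obtain the general solution in closed form for the symmetric cubic spaces.
Finally, we compute the full scalar spectrum of the two non-supersymmetric
series of Cassani, Ferrara, Marrani, Morales and Samtleben. One is always
perturbatively stable. The other is unstable whenever non-universal
hypermultiplets are present.
\end{abstract}

\tableofcontents

\section{Introduction}

Flux compactifications of type II theories that preserve eight supercharges
off shell lead to $\cN=2$ supergravities in which axionic isometries of the
hypermultiplet manifold are gauged. Their scalar potential \cite{DFT} is built
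from special K\"ahler geometry, and its critical points are governed by
equations similar to those of black hole attractors \cite{FKS,Kallosh}.
Supersymmetric vacua follow from conditions linear in the fluxes. The other
vacua solve a coupled quadratic system and are much less well understood.

Cassani, Ferrara, Marrani, Morales and Samtleben \cite{CFMMS} approached this
system through a first order ansatz for the Killing prepotentials $\cP_x$. For
symmetric scalar manifolds with cubic prepotentials and a special choice of
fluxes, they found two non-supersymmetric series of AdS$_4$ vacua, {\bf A} and
{\bf B}, and a supersymmetric one, {\bf C}. These generalize the nearly
K\"ahler vacua of massive type IIA \cite{Romans,BC,LMMT,CKP}. The general
solution of the vacuum equations, its U-duality orbits and the stability of
{\bf A} and {\bf B} were left open.

Later work has treated particular models or particular ans\"atze. Koerber and
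K\"ors \cite{KK} found numerically that coset compactifications with two or
three vector multiplets already have several further branches of vacua. The
vacua of isotropic toroidal models were classified with computer algebra in
\cite{DGR}. For type IIA orientifolds with many moduli, \cite{MPQS} studied the
vacua whose F-terms are aligned with the gradient of the K\"ahler potential.
On $S^6$, the vacuum {\bf B} is stable against all Kaluza--Klein modes
\cite{GMS}. To our knowledge, no general solution of the $\cN=2$ vacuum
equations has been given, even for the $stu$ model with one hypermultiplet.

In this paper we give such a solution, with no restriction on the vector
multiplet geometry or on the number of multiplets. We borrow two ideas. The
first is to fix a point of moduli space and solve for the fluxes
\cite{DGR,DI}. The second is to use supersymmetry breaking parameters as
variables, which in $\cN=1$ models makes the field equations linear in the
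remaining fluxes \cite{DD}. Our observation is that in the $\cN=2$ theory the
vector multiplet equation can be brought to the parameter-free form
\[
\alpha_a+\beta_a+\cC_{abc}\,\bar\alpha_b\bar\beta_c=0\,,
\]
where $\alpha$ and $\beta$ are the rescaled gaugino shifts. The dilaton and
axion equations, together with the quadratic constraint on the fluxes, then
generically reduce to one real condition. The only part of the ansatz of
\cite{CFMMS} that we keep is $D_i\cP_+=D_{\bar\imath}\cP_-=0$, which is empty
for the universal hypermultiplet.

In section \ref{s:pot} we recall the potential and show that under this
condition the non-universal hypermultiplets separate from the rest of the
problem. Section \ref{s:gen} contains the general solution. It is stated in
subsection \ref{s:statement} and proved in subsection \ref{s:proof}, while
subsection \ref{s:curv} derives from it a curvature obstruction to
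supersymmetry breaking.

Section \ref{s:sol} is devoted to explicit vacua. We solve the ansatz of
\cite{CFMMS} on an arbitrary special K\"ahler manifold, construct vacua outside
it for every cubic prepotential with at least two moduli, and give the general
solution for symmetric spaces together with its U-invariant cosmological
constant. In section \ref{s:mass} we compute mass spectra and settle the
stability of {\bf A} and {\bf B}. Section \ref{s:disc} lists what remains open.
Two appendices collect the properties of cubic geometries that we use and the
expansion of the potential.

\section{The flux potential at a point}\label{s:pot}

\subsection{Potential and vacuum equations}

We follow the conventions of \cite{CFMMS}. The vector multiplet scalars $x^a$
span a special K\"ahler manifold $\sM_2$ of dimension $h_2$. The
hypermultiplets contain the coordinates $z^i$ of a second one, $\sM_1$, of
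dimension $h_1$, as well as the dilaton $\varphi$, the RR axions $\xi$ and the
NSNS axion. The covariantly holomorphic sections $\Pi_1,\Pi_2$ take values in
the complexifications of real symplectic spaces $H_1,H_2$, with symplectic
metrics $\mathbb C_1,\mathbb C_2$. The NSNS fluxes form a real linear map
$\tQ:H_1\to H_2$, and the RR fluxes a vector $c\in H_2$. The quadratic
constraints on the gauging state that
\begin{equation}\label{constr}
\mathrm{im}\,\tQ\ \text{is isotropic},\qquad
\ker\tQ\ \text{is coisotropic},\qquad c^T\mathbb C_2\tQ=0\,.
\end{equation}

We use unitary frames, so that all indices are flat. For $\gamma\in H_2$ put
$Z(\gamma)=\Pi_2^T\mathbb C_2\gamma$ and $Z_a(\gamma)=D_aZ(\gamma)$. With
$\cC_{abc}\equiv iC_{abc}$, special geometry gives \cite{Andr}
\begin{equation}\label{sg}
D_aZ_b=\cC_{abc}\bar Z_c\,,\qquad D_{\bar a}Z_b=\delta_{ab}Z\,,\qquad
D_{\bar a}Z=0\,,
\end{equation}
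\begin{equation}\label{pair}
(\gamma,\gamma')\equiv Z_a(\gamma)\bar Z_a(\gamma')+\bar Z(\gamma)Z(\gamma')
=-\tfrac12\,\gamma^T(\mathbb M_2+i\mathbb C_2)\gamma'\,.
\end{equation}
Here $\mathbb M_2$ is the usual negative definite matrix. Hence
$\gamma\mapsto(Z,Z_a)$ is a real linear isomorphism from $H_2$ to
$\mathbb C^{1+h_2}$. For complex vectors we write $y\cdot y'=y_ay'_a$ and
$\cC(y,y')_a=\cC_{abc}y_by'_c$.

The Killing prepotentials are
\begin{equation}
\cP_+=2e^\varphi Z(\tQ\Pi_1)\,,\quad \cP_-=2e^\varphi Z(\tQ\ol\Pi_1)\,,\quad
\cP_3=Z(F)\,,\quad F\equiv e^{2\varphi}(c+\tQ\xi)\,,
\end{equation}
and the potential is $V=V_{\rm NS}+V_{\rm R}$, with
\begin{equation}\label{V}
V_{\rm NS}=|D_a\cP_+|^2+|D_i\cP_+|^2-2|\cP_+|^2\,,\qquad
V_{\rm R}=|D_a\cP_3|^2+|\cP_3|^2\,.
\end{equation}
Its critical points are the solutions of \cite[sect.~3.1]{CFMMS}
\begin{align}
&V_{\rm NS}+2V_{\rm R}=0\,,\label{ephi}\\
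&(\gamma,F)=0\quad\text{for all }\gamma\in\mathrm{im}\,\tQ\,,\label{exi}\\
&\cC_{ijk}D_{\bar\jmath}\cP_-\ol{D_k\cP_+}-D_i\cP_+\ol{\cP}_+
 +D_aD_i\cP_+\ol{D_a\cP_+}=0\,,\label{ez}\\
&\cC_{abc}\big(\ol{D_b\cP_-}\;\ol{D_c\cP_+}+\ol{D_b\cP_3}\;\ol{D_c\cP_3}\big)
 -D_a\cP_+\ol{\cP}_++2D_a\cP_3\ol{\cP}_3\nonumber\\
&\qquad+D_iD_a\cP_+\ol{D_i\cP_+}=0\,.\label{ex}
\end{align}
The real part of (\ref{exi}) is the axion equation, and its imaginary part is
the last constraint in (\ref{constr}). By (\ref{ephi}), a critical point has
$V=-V_{\rm R}$. An AdS vacuum therefore has $V_{\rm NS}<0$, and so
$\cP_+\neq0$. From now on, ``vacuum'' means AdS critical point.

\subsection{Separating the hypermultiplets}

We shall determine all vacua at which
\begin{equation}\label{H}
D_i\cP_+=0=D_{\bar\imath}\cP_-\,.
\end{equation}
This is no restriction if $h_1=0$. For $h_1>0$ it holds at all supersymmetric
vacua and at all solutions of the ansatz of \cite{CFMMS}.

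We first show that, for a suitable phase of $\Pi_1$ and a suitable frame on
$\sM_1$, the vectors
\begin{equation}\label{GE}
\Gamma=2e^\varphi\tQ\,\Pi_1\,,\qquad E_i=2e^\varphi\tQ\,D_i\Pi_1
\end{equation}
are real at the vacuum. Split $H_1=H_0\oplus H'$, where $H_0$ is spanned by the
real and imaginary parts of $\Pi_1$, and $H'$ by those of the $D_i\Pi_1$. The
two summands are symplectically orthogonal. By (\ref{H}) the linear form
$Z\circ\tQ$ vanishes on $H'$, so its real and imaginary parts are symplectic
products with two vectors of $H_0$. These vectors lie in the symplectic
complement of $\ker\tQ$, which by (\ref{constr}) is isotropic and contained in
$\ker\tQ$. They do not both vanish, since $\cP_+\ne0$. Hence they span a line
in $\ker\tQ$, and we choose the phase of $\Pi_1$ so that this line is
$\mathbb R\,\im\Pi_1$.

Now $Z(\tQ\,\re\Pi_1)\neq0$. It follows that $\ker\tQ$ is the sum of this line
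and a coisotropic subspace of $H'$. The latter contains a Lagrangian subspace
of $H'$. Since $U(h_1)$ acts transitively on Lagrangian subspaces, there is a
frame with $\tQ\,\im D_i\Pi_1=0$, as claimed.

We can thus describe the fluxes by the quantities
\begin{equation}\label{data}
P=Z(\Gamma)\,,\quad P_a=Z_a(\Gamma)\,,\quad R=Z(F)\,,\quad R_a=Z_a(F)\,,\quad
M_{ai}=Z_a(E_i)\,,
\end{equation}
where $\cP_+=\cP_-=P\neq0$, while $Z(E_i)=0$ by (\ref{H}). Equations
(\ref{constr}) and (\ref{ephi})--(\ref{ex}) become
\begin{align}
&|P_a|^2-2|P|^2+2|R_a|^2+2|R|^2=0\,,\label{r1}\\
&P_a\bar R_a+\bar PR=0\,,\label{r2}\\
&\cC_{abc}(\bar P_b\bar P_c+\bar R_b\bar R_c)-P_a\bar P+2R_a\bar R=0\,,
\label{r3}
\end{align}
together with
\begin{equation}\label{rM}
M_{ai}\bar P_a=M_{ai}\bar R_a=0\,,\qquad \im(M^\dagger M)=0\,.
\end{equation}
The three conditions in (\ref{rM}) are respectively (\ref{ez}), eq.\
(\ref{exi}) for $\gamma=E_i$, and the mutual isotropy of the $E_i$. The first
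of them also gives $(E_i,\Gamma)=0$.

Conversely, take any point of the scalar manifold and any solution of
(\ref{r1})--(\ref{rM}) with $(R,R_a)\ne0$. Then (\ref{GE}) defines $\tQ$, whose
kernel contains a Lagrangian subspace, and $c=e^{-2\varphi}F-\tQ\xi$. These
fluxes obey (\ref{constr}) and have a vacuum at the chosen point.

The conditions (\ref{rM}) are easily solved. After an $O(h_1)$ rotation
diagonalizing $M^\dagger M$, they say that the columns of $M$ are orthogonal to
each other and to $P_a$ and $R_a$. What remains is the system
(\ref{r1})--(\ref{r3}), consisting of $2h_2+3$ real quadratic equations.

\section{General solution of the vacuum equations}\label{s:gen}

\subsection{The three branches}\label{s:statement}

We state the result here and prove it in the next subsection. Define
\begin{equation}\label{XY}
X_\pm=R\pm\tfrac i2P\,,\qquad (Y_\pm)_a=R_a\pm iP_a\,.
\end{equation}
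These are the hyperino and gaugino shifts of two combinations of the
supersymmetries. Indeed, when $\cP_+=\cP_-\ne0$ the $\cN=1$ conditions of
\cite[app.~B]{CFMMS} say that either $X_-=Y_-=0$ or $X_+=Y_+=0$. The labels
$\pm$ are exchanged by $\Pi_1\to-\Pi_1$.

\medskip
{\it Up to this exchange, the vacua obeying (\ref{H}) are exactly the data with
$V_{\rm R}\ne0$ of the form
\begin{equation}\label{scale}
X_\pm=\varrho\,e^{3i\delta}\hat X_\pm\,,\qquad
Y_\pm=\varrho\,e^{i\delta}\,\hat Y_\pm\,,\qquad \varrho>0\,,\quad
\delta\in\mathbb R\,,
\end{equation}
supplemented by any $M$ obeying (\ref{rM}), where
$(\hat X_+,\hat X_-,\hat Y_+,\hat Y_-)$ belongs to one of the following
branches. Here $\alpha,\beta\in\mathbb C^{h_2}$ and
$g\equiv\alpha\cdot\bar\beta$.}

\begin{itemize}
\item Branch {\bf I} ($\cN=1$): $\;(1,0,\alpha,0)$, with $|\alpha|^2=2$.

\item Branch {\bf II} ($\cN=0$):
$\;(\bar\tau/\tau,\,\bar\tau,\,\alpha,\,\bar\tau\beta)$, with $\tau\neq0$ and
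\begin{align}
&\alpha+\beta+\cC(\bar\alpha,\bar\beta)=0\,,\label{lin}\\
&(g+4)\,\tau+6\,\bar\tau=3\,(2-|\alpha|^2)\,,\label{lintau}\\
&|\alpha|^2-2=|\tau|^2\,(|\beta|^2-2)\,.\label{real}
\end{align}

\item Branch {\bf III} ($\cN=0$): $\;(1,0,\alpha,\beta)$, with $\beta\neq0$ and
\begin{equation}\label{III}
\beta+\cC(\bar\alpha,\bar\beta)=0\,,\qquad g=-3|\beta|^2\,,\qquad
|\alpha|^2=2+|\beta|^2\,.
\end{equation}
\end{itemize}
Setting $\tau=0$ on branches {\bf I} and {\bf III}, the cosmological constant
is in all cases
\begin{equation}\label{Lam}
\Lambda=V=\varrho^2\hat\Lambda\,,\qquad
\hat\Lambda=|\alpha|^2+4-\tfrac34\,|\tau-3|^2\,.
\end{equation}

Equations (\ref{lin}) and (\ref{lintau}) are real linear in $\beta$ and $\tau$
respectively, and can be solved one after the other. Put
$K_{ab}=\cC_{abc}\bar\alpha_c$. The polynomial $\det(1-K\bar K)$ equals one at
$\alpha=0$, so it is non-zero for generic $\alpha$. Where it is non-zero,
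branch {\bf III} is absent and
\begin{equation}\label{beta}
\beta=-(1-K\bar K)^{-1}(\alpha-K\bar\alpha)\,.
\end{equation}
For any solution of (\ref{lin}) with $|g+4|\neq6$, eqs.\ (\ref{lintau}),
(\ref{real}) and $\tau\ne0$ are equivalent to
\begin{equation}\label{tau}
\tau=\frac{3\,(2-|\alpha|^2)\,(\bar g-2)}{|g+4|^2-36}
\end{equation}
and the single real condition
\begin{equation}\label{master}
\big(|g+4|^2-36\big)^2=9\,(|\alpha|^2-2)\,(|\beta|^2-2)\,|g-2|^2\,.
\end{equation}
On the circle $|g+4|=6$ there are two cases. If $g=2$, then
$\re\tau=\frac14(2-|\alpha|^2)$ and only (\ref{real}) remains. If $g\neq2$, one
needs $|\alpha|^2=|\beta|^2=2$, and $\tau$ is any non-zero real multiple of
$\bar g-2$.

Thus, at each point of $\sM_2$, the supersymmetric vacua are labelled by a
sphere in $\alpha$-space. The generic non-supersymmetric ones are labelled by
the real algebraic set (\ref{master}), with $\beta$ given by (\ref{beta}).

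\subsection{Derivation}\label{s:proof}

\subsubsection*{Change of variables}

Let $N_\pm=|Y_\pm|^2-2|X_\pm|^2$, $\,G=Y_+\cdot\bar Y_-$ and $m=X_-\bar X_+$.
Inverting (\ref{XY}), one finds
\begin{align*}
4i\,(P_a\bar R_a+\bar PR)&=N_+-N_-+2i\,\im(G-2m)\,,\\
V_{\rm NS}+2V_{\rm R}&=\tfrac34(N_++N_-)+\tfrac12\re(G+10m)\,.
\end{align*}
So (\ref{r1}) and (\ref{r2}) are equivalent to
\begin{equation}\label{scal}
N_+=N_-\equiv N\,,\qquad G+4m+6\bar m+3N=0\,.
\end{equation}
Since $\cC_{abc}$ is symmetric, the first term of (\ref{r3}) equals
$\cC(\bar Y_+,\bar Y_-)_a$. Also
$(\bar X_-Y_++\bar X_+Y_-)_a=2\bar RR_a-\bar PP_a$. Hence (\ref{r3}) reads
\begin{equation}\label{vec}
\cC(\bar Y_+,\bar Y_-)+\bar X_-Y_++\bar X_+Y_-=0\,.
\end{equation}
Under (\ref{scale}), eqs.\ (\ref{scal}) are multiplied by $\varrho^2$ and eq.\
(\ref{vec}) by $\varrho^2e^{-2i\delta}$, so solutions are mapped to solutions.
Because $P\neq0$, the $X_\pm$ do not both vanish, and we may assume $X_+\ne0$.

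\subsubsection*{The case $X_-=0$}

Use (\ref{scale}) to set $\hat X_+=1$, and call $\hat Y_+=\alpha$,
$\hat Y_-=\beta$. Then $m=0$, and (\ref{scal}), (\ref{vec}) are precisely the
equations (\ref{III}). This is branch {\bf I} if $\beta=0$ and branch {\bf III}
otherwise.

\subsubsection*{The case $X_-\neq0$}

Define $\tau=X_-/X_+$, which is invariant under (\ref{scale}). Choose $\varrho$
and $\delta$ so that $\hat X_+=\bar\tau/\tau$. Then $\hat X_-=\bar\tau$, and we
define $\alpha,\beta$ by $\hat Y_+=\alpha$, $\hat Y_-=\bar\tau\beta$. Equation
(\ref{vec}) becomes
\[
\tau\,\cC(\bar\alpha,\bar\beta)+\tau\,\alpha
+\frac{\tau}{\bar\tau}\,\bar\tau\beta=0\,,
\]
which is (\ref{lin}). Moreover $m=\tau$, $G=\tau g$, $N_+=|\alpha|^2-2$ and
$N_-=|\tau|^2(|\beta|^2-2)$. So (\ref{scal}) becomes (\ref{real}) and
(\ref{lintau}). All these steps are reversible.

\subsubsection*{Eliminating $\tau$}

The left hand side of (\ref{lintau}) is $\tau(g-2)+12\,\re\tau$. For $g=2$ this
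gives the stated value of $\re\tau$. For $g\neq2$ its imaginary part forces
$\tau=t\,(\bar g-2)$ with $t$ real and non-zero. Then (\ref{lintau}) and
(\ref{real}) read
\[
t\,\big(|g+4|^2-36\big)=3\,(2-|\alpha|^2)\,,\qquad
|\alpha|^2-2=t^2\,|g-2|^2\,(|\beta|^2-2)\,.
\]
If $|g+4|=6$, these give $|\alpha|^2=|\beta|^2=2$ and leave $t$ free. Otherwise
they give (\ref{tau}) and, after dividing by $|\alpha|^2-2\ne0$, eq.\
(\ref{master}). Conversely, (\ref{master}) with $|g+4|\neq6$ makes (\ref{tau})
non-zero. Finally, by (\ref{scal}),
\[
4V_{\rm R}=|X_++X_-|^2+|Y_++Y_-|^2=3|X_+|^2+3|X_-|^2-18\,\re m-4N\,,
\]
and this yields (\ref{Lam}). The proof is complete.

\subsection{A curvature bound}\label{s:curv}

At a non-supersymmetric vacuum both $Y_+$ and $Y_-$ are non-zero. This is clear
on branch {\bf III}. On branch {\bf II}, eq.\ (\ref{lin}) shows that $\alpha$
and $\beta$ can only vanish together. In that case (\ref{lintau}) would give
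$\tau=3/5$, whereas (\ref{real}) would give $|\tau|=1$.

Taking the norm of (\ref{vec}) and using $|Y_\pm|^2=N+2|X_\pm|^2$, we get
\[
|\cC(\bar Y_+,\bar Y_-)|^2=\tfrac12|Y_+|^2|Y_-|^2-\tfrac12N^2+2|m|^2
+2\,\re(\bar mG)\,.
\]
By (\ref{scal}), $\im G=2\,\im m$ and $\re G=-3N-10\,\re m$. Therefore
\begin{equation}
\tfrac12|Y_+|^2|Y_-|^2+\tfrac32|G|^2-|\cC(\bar Y_+,\bar Y_-)|^2
=14N^2+96N\,\re m+168\,(\re m)^2\,.
\end{equation}
The right hand side is non-negative, because $96^2<4\cdot14\cdot168$. Together
with $|G|\le|Y_+||Y_-|$, this gives
\begin{equation}\label{curv}
|\cC(\bar Y_+,\bar Y_-)|^2-|Y_+|^2|Y_-|^2-|Y_+\cdot\bar Y_-|^2\;\le\;0\,.
\end{equation}
The curvature tensor of $\sM_2$ is
$\cC_{ace}\bar\cC_{bde}-\delta_{ab}\delta_{cd}-\delta_{ad}\delta_{cb}$, with
the sign that makes hyperbolic space negatively curved. So {\it at every
non-supersymmetric vacuum obeying (\ref{H}), the holomorphic bisectional
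curvature of $\sM_2$ along the two gaugino shifts is non-positive.} Curvature
is known to constrain the stability of vacua with broken supersymmetry
\cite{GRS}. Here it constrains their existence. We show next that for $h_2=1$
the bound is also sufficient.

\section{Vacuum solutions}\label{s:sol}

\subsection{Parallel gaugino shifts}

In our variables the first order ansatz of \cite{CFMMS} consists of (\ref{H})
and
\begin{equation}\label{ansatz}
iP=u\,e^{i\theta}R\,,\qquad iP_a=v\,e^{-i\theta}R_a\,,\qquad u,v>0\,.
\end{equation}
It makes $Y_+$ and $Y_-$ parallel. Let us solve it on an arbitrary $\sM_2$.
Write $R_a=r\,n_a$ with $|n|=1$, and $w=u/v$. Equations (\ref{r2}), (\ref{r1})
and (\ref{r3}) become
\begin{equation}
|r|^2=w|R|^2\,,\qquad v^2=\frac{2(w+1)}{w(2w-1)}\,,
\end{equation}
\begin{equation}\label{al}
(1-v^2e^{2i\theta})\,\bar r^2\,\cC(\bar n,\bar n)
+(2-uv\,e^{-2i\theta})\,r\bar R\;n=0\,.
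\end{equation}
The first bracket vanishes only at the supersymmetric values $w=2$,
$\sin\theta=0$. Otherwise $n$ is an eigenvector of $\cC$, and after a choice of
its phase
\begin{equation}\label{eig}
\cC(\bar n,\bar n)=\kappa\,n\,,\qquad \kappa\geq0\,.
\end{equation}
The phase of (\ref{al}) fixes that of $r^3/R$. Its modulus gives
\begin{equation}\label{curve}
8w(w+1)(2w-1)\,(2-\kappa^2)\sin^2\theta
=(w-2)^2\big[\kappa^2(2w+1)^2-4w\big]\,,\qquad w>\tfrac12\,.
\end{equation}
For $\kappa=0$ or $\kappa^2>2$ the two sides have opposite signs, and only the
supersymmetric solution survives. For $\kappa^2=2$ one has $w=2$ with any
$\theta$. For $0<\kappa^2<2$, the function of $w$ that (\ref{curve}) equates to
$\sin^2\theta$ vanishes at $w=2$ and tends to $+\infty$ with $w$, so every
$\theta$ occurs. Each eigenvector with $0<\kappa^2\le2$ therefore carries a
one-parameter family of non-supersymmetric vacua. The conditions of
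\cite{CFMMS} are the case $\kappa^2=\frac43$, with {\bf A} at $w=3$ and {\bf B}
at $w=1$.

An eigenvector with $\kappa=0$ also carries a vacuum, though not of the form
(\ref{ansatz}). It is the point $\alpha=-\beta=2n$, $\tau=-1$ of branch
{\bf II}.

Solutions of (\ref{eig}) always exist, for instance the maximum of
$\re(\cC_{abc}\bar n_a\bar n_b\bar n_c)$ on the unit sphere. The holomorphic
sectional curvature along such a direction is $\kappa^2-2$. Hence every point
of $\sM_2$ with non-positive holomorphic sectional curvature is a
non-supersymmetric vacuum for some real fluxes. Combining this with
(\ref{curv}), we find that {\it for $h_2=1$, a point of $\sM_2$ supports a
non-supersymmetric vacuum obeying (\ref{H}) if and only if the curvature there
is non-positive.}

\subsection{Arbitrary cubic prepotentials}

Let $\sM_2$ have a cubic prepotential, not necessarily symmetric. In the frame
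of appendix \ref{a:cubic} there is at every point a real unit vector $n$ with
\begin{equation}\label{cubic}
\cC(n,n)=\tfrac2{\sqrt3}\,n\,,\qquad
\cC(n,y)=-\tfrac1{\sqrt3}\,y\quad(y\perp n)\,,\qquad n_dD_d\,\cC_{abc}=0\,.
\end{equation}
It follows that (\ref{lin}) is solved by
\begin{equation}\label{fam}
\beta=\sqrt3\,e^{2i\eta}\,n\,,\qquad
\alpha=e^{-i\eta}\Big[\big(-\tfrac1{\sqrt3}\cos3\eta+i\sqrt3\,\sin3\eta\big)n
+\alpha_\perp\Big]\,,
\end{equation}
for any angle $\eta$ and any real vector $\alpha_\perp$ orthogonal to $n$. With
$s=\cos6\eta$ one has $g=1-2e^{-6i\eta}$, $|\beta|^2=3$ and
\[
|\alpha|^2=\tfrac13(5-4s)+|\alpha_\perp|^2\,,\qquad
|g+4|^2-36=-(7+20s)\,,\qquad |g-2|^2=5+4s\,.
\]
Equations (\ref{master}), (\ref{tau}) and (\ref{Lam}) then give
\begin{equation}
|\alpha_\perp|^2=\frac{32\,(2s+1)(7s+2)}{9\,(5+4s)}\,,\qquad
\tau=-\frac{7+20s}{3\,(1+2e^{-6i\eta})}\,,
\end{equation}
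\begin{equation}
\hat\Lambda=-\frac{4\,(110s^2+104s+29)}{9\,(5+4s)}<0\,.
\end{equation}
For $h_2\geq2$ we thus obtain two families of non-supersymmetric vacua, with
$-1\le s\le-\frac12$ and $-\frac27\le s\le1$. Each has $h_2-1$ parameters
besides $\varrho$ and $\delta$. The endpoints $s=-\frac12$ and $s=-\frac27$ are
{\bf B} and {\bf A}. At all other values the gaugino shifts are not parallel,
so these vacua lie outside the ansatz (\ref{ansatz}).

\subsection{Symmetric spaces}\label{s:sym}

For a symmetric cubic space, U-duality is transitive on $\sM_2$, so it suffices
to work at one point. The tangent space there is the complexification of a
Euclidean Jordan algebra $J$ of degree three \cite{GST}. We use two standard
facts about it \cite{FK}. First, there is an orthogonal decomposition
$J=\mathbb R^3\oplus J_1\oplus J_2\oplus J_3$ such that, for an orthonormal
basis $\mathsf e_j$ of $\mathbb R^3$,
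\[
\cC(\mathsf e_1,\mathsf e_2)=\mathsf e_3\ \ \text{(and cyclic)},\qquad
\cC(\mathsf e_j,\mathsf e_j)=0\,,\qquad
\cC(\mathsf e_j,y)=-\delta_{jk}\,y\quad(y\in J_k)\,.
\]
Second, the part of the isotropy group that preserves $\cC$ brings any vector
to the form
\begin{equation}
\alpha=e^{2i\eta}\,\lambda\,,\qquad
\lambda=\lambda_1\mathsf e_1+\lambda_2\mathsf e_2+\lambda_3\mathsf e_3\,,\qquad
\lambda_j\ge0\,.
\end{equation}
The $stu$ model has $J_k=0$. The $st^2$ and $t^3$ models are its truncations in
which two or three entries coincide, in both $\alpha$ and $\beta$.

Write $\beta=e^{-i\eta}(b^++ib^-)$ with $b^\pm\in J$, and put $c_+=\cos3\eta$,
$c_-=\sin3\eta$. Then (\ref{lin}) splits into
\begin{equation}\label{split}
(1\pm K_\lambda)\,b^\pm=-c_\pm\,\lambda\,,\qquad
K_\lambda\big|_{\mathbb R^3}=\begin{pmatrix}0&\lambda_3&\lambda_2\\
\lambda_3&0&\lambda_1\\ \lambda_2&\lambda_1&0\end{pmatrix},\qquad
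K_\lambda\big|_{J_k}=-\lambda_k\,.
\end{equation}
So $b^-$ has no component in $J_k$. The component of $b^+$ in $J_k$ vanishes
unless $\lambda_k=1$, in which case it is free. On $\mathbb R^3$ the
determinants are $\Delta_\pm=1-|\lambda|^2\pm2\lambda_1\lambda_2\lambda_3$.
When they are non-zero, Cramer's rule gives
\begin{equation}\label{bpm}
b^\pm_1=-\frac{c_\pm}{\Delta_\pm}
\Big[\lambda_1\,(1-\lambda_1^2+\lambda_2^2+\lambda_3^2)\mp2\lambda_2\lambda_3
\Big]\qquad\text{(and cyclic)}\,.
\end{equation}

If $\Delta_\pm=0$, the corresponding system is solvable exactly when $c_\pm=0$
or some $\lambda_j=1$, and a vector of its kernel may then be added to $b^\pm$.
To see this, note that on $\Delta_\pm=0$ the adjugate matrix satisfies
\[
\lambda^T\mathrm{adj}(1\pm K_\lambda)\,\lambda
=4\,(1-\lambda_1^2)(1-\lambda_2^2)(1-\lambda_3^2)\,.
\]
In rank two the adjugate is a non-zero multiple of the projector onto the
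kernel, which proves the claim. Rank one occurs only for $1+K_\lambda$ at
$\lambda=(1,1,1)$, where the system is solvable. Branch {\bf III} is obtained
from the same kernels, by dropping the right hand side of (\ref{split}).

In all cases the remaining conditions of subsection \ref{s:statement} involve
only
\begin{equation}\label{gram}
|\alpha|^2=|\lambda|^2\,,\qquad |\beta|^2=|b^+|^2+|b^-|^2\,,\qquad
g=e^{3i\eta}\,\lambda\cdot(b^+-ib^-)\,.
\end{equation}
This lists all vacua obeying (\ref{H}) up to U-duality. The generic
non-supersymmetric one is described by four real numbers
$(\lambda_1,\lambda_2,\lambda_3,\eta)$, subject to the one equation obtained by
inserting (\ref{bpm}) and (\ref{gram}) in (\ref{master}). This equation is the
same for all the symmetric cubic models.

The left-invariant reductions of type IIA on $S^6$, $\mathbb{CP}^3$ and
$SU(3)/U(1)^2$ give the $t^3$, $st^2$ and $stu$ models with $h_1=0$ \cite{CKP}.
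All their AdS vacua are therefore contained in this list, including the
branches found numerically in \cite{KK}.

\subsection{U-invariant cosmological constant}

The formula of \cite{CFMMS} for $\Lambda$ in terms of U-duality invariants
holds for their special fluxes. We now extend it, taking $\sM_2$ symmetric and
$h_1=0$. Then $\Gamma=e^\varphi\gamma$ and $F=e^{2\varphi}(c+\xi\gamma)$, where
$\gamma$ is a constant NSNS charge and $\xi$ a suitably normalized axion. The
quartic invariant can be written as \cite{CFMZ}
\begin{equation}\label{I4}
\mathcal I_4=\big(|Z|^2-|Z_a|^2\big)^2
+\tfrac43\,\re\big(Z\,\cC_{abc}\bar Z_a\bar Z_b\bar Z_c\big)
-|\cC_{abc}\bar Z_b\bar Z_c|^2\,.
\end{equation}
As for two-centered black holes \cite{two}, we expand
$\mathcal I_4(c+\xi\gamma)=\sum_{k=0}^4\binom4k f_k\,\xi^{4-k}$. A shift
$c\to c+\xi\gamma$ is absorbed by the axion, so $\Lambda$ must not depend on
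it. Two classical shift-invariant combinations of the coefficients are
\begin{equation}
\mathcal G=f_0^2f_3-3f_0f_1f_2+2f_1^3\,,\qquad
\mathcal J=\det\begin{pmatrix}f_0&f_1&f_2\\f_1&f_2&f_3\\f_2&f_3&f_4
\end{pmatrix}.
\end{equation}
They have degrees $(9,3)$ and $(6,6)$ in $(\gamma,c)$.

Let $\hat{\mathcal G}$ and $\hat{\mathcal J}$ be the same polynomials evaluated
on $(\Gamma,F)$ at $\varrho=1$. Through (\ref{I4}) they are explicit functions
of $(\alpha,\beta,\tau)$, independent of $\delta$. Counting degrees, we have
$e^{15\varphi}\mathcal G=\varrho^{12}\hat{\mathcal G}$ and
$e^{18\varphi}\mathcal J=\varrho^{12}\hat{\mathcal J}$. When
$\mathcal G\mathcal J\ne0$ we can eliminate $\varphi$ and $\varrho$, and find
\begin{equation}\label{LamU}
\Lambda=\hat\Lambda\;\frac{|\hat{\mathcal J}|^{5/6}}{|\hat{\mathcal G}|}\;
\frac{|\mathcal G|}{|\mathcal J|^{5/6}}\,.
\end{equation}
This formula is parametric: the hatted factor depends on the position of the
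vacuum on its branch.

For the fluxes of \cite[sect.~4.1]{CFMMS} one has $f_0=f_2=f_3=0$. The last
factor then reduces to $2|f_1|^{4/3}/|f_4|^{5/6}$, which is the combination
found there. The scaling $\Lambda\sim Q^4/c^2$, whose generality was asked
about in \cite{CFMMS}, holds at every vacuum and for any $h_1$. Indeed
$(\tQ,c)\to(t_1\tQ,\,t_2c)$, accompanied by $\xi\to(t_2/t_1)\,\xi$ and
$e^\varphi\to(t_1/t_2)\,e^\varphi$, multiplies (\ref{V}) by $t_1^4/t_2^2$.

\section{Mass spectra and stability}\label{s:mass}

\subsection{The spectra}

In this section $\sM_2$ has an arbitrary cubic prepotential and $\sM_1$ is any
special K\"ahler manifold. We use the frame of appendix \ref{a:cubic}. We say
that a vacuum obeying (\ref{H}) is of type {\bf A} or {\bf B} if $M$ is purely
imaginary and $P_a=p\,n_a$, $R_a=r\,n_a$, where up to a real factor
\begin{equation}\label{AB}
\begin{aligned}
{\bf A}:&\quad(P,p,R,r)=\big(-4\sqrt3\,i\,,\;-4i\,,\;
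\tfrac1{\sqrt3}(5+\sqrt5\,i)\,,\;5-\sqrt5\,i\big)\,,\\
{\bf B}:&\quad(P,p,R,r)=\big(1-\sqrt3\,i\,,\;\sqrt3-i\,,\;i\,,\;1\big)\,.
\end{aligned}
\end{equation}
These values solve (\ref{r1})--(\ref{r3}). By (\ref{elec}), $M$ is imaginary
exactly when all the NSNS charges are electric, as is the case for $H$-flux and
geometric fluxes in type IIA. We check in subsection \ref{s:apply} that the
solutions of \cite{CFMMS} are of these types.

Let $\sigma_1,\dots,\sigma_k$ be the non-zero singular values of $M$. Each of
them pairs a vector multiplet with a hypermultiplet. Define
\begin{equation}\label{mu}
\mu_j=\frac{9\,\sigma_j^2}{(\im P)^2}\,,\qquad \nu_j=\sqrt{1+4\mu_j}\,,\qquad
L^2=-\frac3\Lambda\,.
\end{equation}
The complete scalar spectrum is given in table \ref{t:mass}. The remaining
$h_1+2$ scalars are axions that do not appear in the potential.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
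\begin{tabular}{|l|c|c|c|}
\hline
sector & copies & type {\bf A} & type {\bf B}\\ \hline
universal & $1$ & $6,\ 20,\ \frac{64}5,\ -\frac65$ & $6,\ 6,\ 20,\ 20$\\
unpaired vector & $h_2-1-k$ & $-\frac85,\ 2$ & $2,\ 2$\\
unpaired hyper & $h_1-k$ & $-\frac{12}5,\ -\frac{12}5,\ 0$ & $0,\ 0,\ 0$\\
\hline
pair & one for each $j$ & $\frac25(\mu_j-6)$ & $\frac12\mu_j$\\
 & & $\frac25(\mu_j-5\pm\nu_j)$ & $\frac12\mu_j+1\pm\nu_j$\\
 & & $\frac25\mu_j+1\pm\nu_j$ & $\frac12\mu_j+1\pm\nu_j$\\ \hline
\end{tabular}
\caption{The values of $m^2L^2$. They depend on neither prepotential.}
\label{t:mass}
\end{table}

The Breitenlohner--Freedman bound is $m^2L^2\ge-\frac94$ \cite{BF}. In terms of
$\nu>1$ we have
\[
\tfrac12\mu+1-\nu=\frac{(\nu-4)^2-9}{8}\,,\qquad
\tfrac25\mu+1-\nu=\frac{(\nu-5)^2-16}{10}\,,
\]
\[
\tfrac25(\mu-5-\nu)=\frac{(\nu-2)^2-25}{10}\,.
\]
The table therefore leads to two conclusions.
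\begin{itemize}
\item {\it Every vacuum of type {\bf B} is stable, with $m^2L^2\geq-\frac98$.}
\item {\it A vacuum of type {\bf A} satisfies the bound if and only if $k=h_1$
and $\mu_j\ge\frac18(11+4\sqrt{10})$ for all $j$. In particular it is stable
when $h_1=0$.}
\end{itemize}

Some special cases were known. Stability for $h_1=0$ and $h_2\le3$ was
established on cosets in \cite{CKP,KK}. Setting $\mu=36$ gives the values
$\frac25(31\pm\sqrt{145})$, $\frac15(77\pm5\sqrt{145})$ and $19\pm\sqrt{145}$,
which occur in the toroidal model of \cite{DGR} together with the tachyon
$-\frac{12}5$. Also, the first two entries for a pair of type {\bf A} have
their zeros at $\mu=2,6,12$. These are the Laplace eigenvalues that produce
infinitesimal Einstein deformations of a nearly K\"ahler manifold \cite{MS}.

\subsection{Derivation}

Let $x=x_0n+y$, with $y\perp n$, and $z$ be normal coordinates on $\sM_2$ and
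$\sM_1$ centered at the vacuum. Put $\phi=\delta\varphi$ and
$e^\varphi\delta\xi=\zeta_0\Pi_1+\zeta_iD_i\Pi_1+{\rm c.c.}$ At the vacuum the
scalar metric of \cite[app.~A]{CFMMS}, together with that of $\sM_2$, is
$|dx|^2+|dz|^2+d\phi^2+|d\zeta|^2$ plus a term for the NSNS axion. The squared
masses are the eigenvalues of the quadratic part of $V$ with respect to this
metric. By (\ref{GE}), the potential involves the axions only through
$\chi_0=\re\zeta_0$ and $\chi_i=\re\zeta_i$. Removing some of the other axions,
because they are eaten or dualized to two-forms, does not change the non-zero
eigenvalues.

In appendix \ref{a:hess} we show that the quadratic part of $V$ is
$V_\parallel+V_\perp$, where
\begin{align}
V_\parallel={}&4V_{\rm R}\,\phi^2+(|P|^2+|p|^2)\chi_0^2+d_\parallel|x_0|^2
+2\,\re(\omega x_0^2)+4\,\re\big[x_0(T\phi+S\chi_0)\big]\,,\label{Vpar}\\[1mm]
V_\perp={}&|Mz|^2+|M\chi|^2+|M^Ty|^2+(|p|^2-|P|^2)|z|^2+d_\perp|y|^2
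-\re(\omega\,y\cdot y)\nonumber\\
&-\tfrac4{\sqrt3}\,\re\big(\bar p\;y\cdot\bar M\,\re z\big)
+4\,\re\big[\big(R\bar y-\tfrac1{\sqrt3}\bar r\,y\big)\cdot\bar M\chi\big]\,.
\label{Vperp}
\end{align}
The coefficients, with their values on (\ref{AB}), are
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|cc}
 &{\bf A}&{\bf B}\\ \hline
V_{\rm R}=|R|^2+|r|^2&40&2\\
d_\parallel=\frac53|p|^2+\frac{14}3|r|^2+2|R|^2-|P|^2&\frac{416}3&\frac{28}3\\
d_\perp=\frac23|p|^2+\frac23|r|^2+2|R|^2-|P|^2&\frac83&\frac43\\
\omega=\frac1{\sqrt3}(\bar P\bar p+4\bar R\bar r)&24&0\\
T=\frac2{\sqrt3}\bar r^2+2r\bar R&\frac{80}{\sqrt3}&\frac2{\sqrt3}-2i\\
S=\frac2{\sqrt3}\bar p\bar r+p\bar R+r\bar P&iT&iT
\end{array}
\]

After multiplication by $L^2=3/V_{\rm R}$, the form $V_\parallel$ splits into
two blocks. Up to the signs of the off-diagonal entries, for {\bf A} they are
\[
\begin{pmatrix}14&4\sqrt3\\4\sqrt3&12\end{pmatrix}\ \text{on }
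(\re x_0,\phi)\,,\qquad
\begin{pmatrix}34/5&4\sqrt3\\4\sqrt3&24/5\end{pmatrix}\ \text{on }
(\im x_0,\chi_0)\,.
\]
For {\bf B} one absorbs the phase of $T$ in $x_0$ and finds the first block
twice.

By (\ref{rM}) the columns of $M$ are orthogonal to $n$. As $M$ is imaginary,
real rotations of $y$ and of $(z,\chi)$ make it diagonal, with entries
$i\sigma_j$. Consider one entry. The field $\im z$ decouples, with
$m^2=\sigma^2+|p|^2-|P|^2$. For {\bf A}, where $\sigma^2=\frac{16}3\mu$, the
other fields give
\[
\frac25\begin{pmatrix}\mu-4&2\sqrt\mu\\2\sqrt\mu&\mu-6\end{pmatrix}
\ \text{on }(\re y,\re z)\,,\qquad
\begin{pmatrix}\frac25\mu+2&2\sqrt\mu\\2\sqrt\mu&\frac25\mu\end{pmatrix}
\ \text{on }(\im y,\chi)\,.
\]
For {\bf B}, where $\sigma^2=\frac13\mu$, the fields $\re z$ and $\chi$ couple
respectively to the orthonormal combinations $\frac12(\re y+\sqrt3\,\im y)$ and
$\frac12(\sqrt3\,\re y-\im y)$. Both blocks equal
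\[
\begin{pmatrix}\frac12\mu+2&2\sqrt\mu\\2\sqrt\mu&\frac12\mu\end{pmatrix}.
\]
The masses of the unpaired fields are the diagonal entries at $\mu=0$.
Diagonalizing these blocks gives table \ref{t:mass}.

\subsection{Consequences}\label{s:apply}

\subsubsection*{The solutions of \cite{CFMMS}}

The solutions {\bf A} and {\bf B} of \cite[sects.~4.1, 4.2]{CFMMS} have
electric NSNS charges, and $P_a,R_a$ along $n$. Substituting their vacuum
values in the prepotentials, one sees that $P$ and $R$ are real multiples of
$i$ and $5+\sqrt5\,i$ for {\bf A}, and of $1-\sqrt3\,i$ and $i$ for {\bf B}.
Then (\ref{elec}) fixes $p$, eq.\ (\ref{r2}) fixes $r$, and (\ref{r1}) fixes
$|P/R|$. The result is (\ref{AB}), up to the sign of $\Pi_1$.

It remains to find $M$ when $h_1>0$. There $\sM_1$ is cubic and, up to a
positive factor, $\cP_+$ equals
\[
W_+=x^a\big(e_a{}^id_{ijk}z^jz^k-2e_a\big)\,,\qquad
d_{ijk}e_a{}^ie_b{}^je_c{}^k=\beta_0\,d_{abc}\,,\qquad\beta_0>0\,.
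\]
Put $\mathcal R=\frac16d^{abc}e_ae_be_c>0$ and
$\mathcal R^a=\partial\mathcal R/\partial e_a$. The vacuum has
$\im x^a=x_2\mathcal R^a$ and $z^i=iz_2\,e_a{}^i\mathcal R^a$, with
$z_2^2=3/(\beta_0\mathcal R)$ and $|\im W_+|=24\mathcal R|x_2|$. The map
$(z_2/x_2)\,e_a{}^i$ sends $\im x$ to $\im z$ and preserves the cubic form up
to a factor, so it is an isometric embedding.

Let $\epsilon\perp\im x$ be a real unit vector, and let
$\tilde\cV=\beta_0\mathcal R^2z_2^3$ be the volume function of $\sM_1$. The
formula for the metric in appendix \ref{a:cubic} gives
\[
\epsilon^aD_aD_iW_+=2\,d_{ijk}z^k\,e_a{}^j\epsilon^a
=-8i\,\tilde\cV\,g_{ij}\,e_a{}^j\epsilon^a\,.
\]
This has norm $8|\tilde\cV x_2/z_2|=24\mathcal R|x_2|$ and is orthogonal to
$\im z$. Hence
\begin{equation}
\mu_j=9\,,\qquad k=h_2-1<h_1\,.
\end{equation}
So there is always an unpaired hypermultiplet. {\it The series {\bf B} of
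\cite{CFMMS} is stable for all $h_1$ and $h_2$. The series {\bf A} is stable
for $h_1=0$, while for every $h_1>0$ it has scalars with
$m^2L^2=-\frac{12}5<-\frac94$.}

\subsubsection*{Open sets of stable vacua}

For $h_1=0$ table \ref{t:mass} contains no zero, and all its entries lie
strictly above the bound. By the implicit function theorem, {\bf A} and {\bf B}
persist under every small change of the fluxes compatible with (\ref{constr}),
and they remain stable and non-supersymmetric. For every cubic prepotential,
branch {\bf II} thus contains stable vacua for an open set of admissible
fluxes. The fluxes of \cite{CFMMS} and their U-duals are instead confined to
$\mathcal I_4(\gamma)=0$.

\subsubsection*{Magnetic NSNS charges}

The stability of type {\bf B} does rely on $M$ being imaginary. Keep the values
(\ref{AB}), but let $M$ have a single real entry $1+1/\sqrt3$. This is still a
vacuum, and (\ref{Vperp}) still holds. Along the direction $y=1-i$, $z=\chi=1$,
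which has squared norm $4$, one finds $\frac14L^2V_\perp=-1-\sqrt3<-\frac94$.
Magnetic NSNS charges can therefore destabilize {\bf B} without moving it.

\section{Discussion}\label{s:disc}

We have reduced the AdS vacuum equations of the $\cN=2$ flux potential to two
linear equations and one real condition, apart from an exceptional branch that
we also described. No assumption on the vector multiplet geometry was needed.
The first order ansatz of \cite{CFMMS} selects vacua with parallel gaugino
shifts. For cubic prepotentials, its two known non-supersymmetric solutions are
the endpoints of larger families, and we have determined their stability for
any number of multiplets.

The results have three limits. For $h_1>0$ we have not classified the vacua
that violate (\ref{H}), where the matrix $M$ enters the vector multiplet
equation. Our solution gives the fluxes in terms of the vacuum, so counting the
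vacua of a given quantized flux still requires an algebraic inversion. Finally,
our stability statements are classical and concern the scalars of the
four-dimensional theory. They do not cover Kaluza--Klein modes outside the
truncation, or non-perturbative decays.

It would be interesting to map the stable region of the whole set
(\ref{master}). One would also like to know whether (\ref{lin}) has a
ten-dimensional counterpart on general $SU(3)\times SU(3)$ structures.

\appendix

\section{Cubic geometries}\label{a:cubic}

Write $x_2^a=\im x^a$ and $\cV=\frac16d_{abc}x_2^ax_2^bx_2^c<0$, and let
$\cV_a,\cV_{ab}$ be the derivatives of $\cV$. Then
\[
K_2=-\log(-8\cV)\,,\quad \partial_aK_2=\frac{i\cV_a}{2\cV}\,,\quad
g_{ab}=\frac{\cV_a\cV_b-\cV\,\cV_{ab}}{4\cV^2}\,,\quad C_{abc}=e^{K_2}d_{abc}\,.
\]
Since $g_{ab}x_2^b=\cV_a/4\cV$, the vector $\epsilon_1=-\frac2{\sqrt3}x_2$ has
unit norm. Eliminating $\cV_{ab}$ in favor of the metric gives
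\[
C_{abc}\,\epsilon_1^c=\tfrac1{\sqrt3}\,(3\,\epsilon_{1a}\epsilon_{1b}-g_{ab})\,.
\]
Complete $\epsilon_1$ to a real orthonormal basis, and take $i$ times this
basis as the unitary frame. The frame components of $\cC=iC$ are then the
components of $C$ in the real basis. The first two relations in (\ref{cubic})
follow, with $n=(1,0,\dots,0)$.

For the third relation, note that $x_2^d\partial_d$ acts as $1/2i$ times the
Euler operator in $x_2$. The functions $C_{abc}$, $e^{K_2}$ and $g_{ab}$ have
degrees $-3$, $-3$ and $-2$. The ordinary derivative, the K\"ahler connection
and the three Christoffel terms therefore add up to
$x_2^dD_dC_{abc}=\frac1{2i}(-3-3+6)\,C_{abc}=0$. As $D_dC_{abc}$ is totally
symmetric, it vanishes when any of its indices is contracted with $n$.

An electric charge has $Z=e^{K_2/2}(\gamma_0+\gamma_ax^a)$. Differentiating, we
find in the above frame
\begin{equation}\label{elec}
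n_aZ_a=\sqrt3\,\re Z+\tfrac i{\sqrt3}\,\im Z\,,\qquad
\re Z_a=0\quad(a>1)\,.
\end{equation}
These are $h_2+1$ independent real conditions, so they characterize the
electric charges.

\section{Expansion of the potential}\label{a:hess}

We expand along geodesics, in parallel frames. To second order, (\ref{sg})
gives
\begin{align}
Z\to{}&(1+\tfrac12|x|^2)Z+x_aZ_a+\tfrac12\cC_{abc}x_ax_b\bar Z_c\,,\nonumber\\
Z_a\to{}&Z_a+\bar x_aZ+\cC_{abc}x_b\bar Z_c\label{taylor}\\
&+\tfrac12\big[\bar x_ax_bZ_b+\cC_{abc}x_b(x_c\bar Z+\bar\cC_{cde}\bar x_dZ_e)
+D_d\cC_{abc}\,x_bx_d\bar Z_c\big]\,.\nonumber
\end{align}
On complex charges, $Z,Z_a,\bar Z,\bar Z_a$ are all extended complex linearly.
For $\Gamma$ and $F$ the last term drops out, by appendix \ref{a:cubic}. The
same identities on $\sM_1$ give
\[
\Gamma\to(1+\tfrac12|z|^2)\Gamma+z_iE_i+\tfrac12\cC_{ijk}z_iz_jE_k\,,\qquad
E_i\to E_i+\bar z_i\Gamma+\cC_{ijk}z_jE_k+O(z^2)\,.
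\]
The axions shift $F$ by $\chi_0\Gamma+\chi_iE_i$. These expansions are to be
inserted in
\[
V=e^{2\phi}\big(|Z_a(\Gamma)|^2+|Z(E_i)|^2-2|Z(\Gamma)|^2\big)
+e^{4\phi}\big(|Z_a(F)|^2+|Z(F)|^2\big)\,.
\]

Split $Z_a$ into $Z_n=n_aZ_a$ and the orthogonal part $Z_\perp$. For $\Gamma$
and $F$, we need $Z$ and $Z_n$ to second order. The quantities $Z_\perp$ and
$Z(E_i)$ vanish at the vacuum and are needed only to first order. Since
$Z(E_i)=Z_n(E_i)=0$ there, the tensor $\cC_{ijk}$ does not contribute. For the
same reason, and because $\cC(n,n)$ is parallel to $n$, no term mixes
$(x_0,\phi,\chi_0)$ with $(y,z,\chi)$.

\subsubsection*{The fields $y,z,\chi$}

From (\ref{taylor}) and (\ref{cubic}),
\begin{align*}
Z(\Gamma)&=P\,(1+\tfrac12|y|^2+\tfrac12|z|^2)+y\cdot Mz
 -\tfrac1{2\sqrt3}\,\bar p\;y\cdot y\,,\\
Z_n(\Gamma)&=p\,(1+\tfrac16|y|^2+\tfrac12|z|^2)-\tfrac1{\sqrt3}\,y\cdot\bar Mz
 -\tfrac1{2\sqrt3}\,\bar P\;y\cdot y\,,\\
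Z_\perp(\Gamma)&=Mz+P\bar y-\tfrac1{\sqrt3}\,\bar p\,y\,,\qquad
Z(E_i)=(P\bar z+M^Ty)_i\,.
\end{align*}
The expressions for $F$ follow from the first three by dropping the $|z|^2$
terms and replacing $(P,p,z)$ with $(R,r,\chi)$. Squaring and adding gives
(\ref{Vperp}). In the sum, the terms $\re(\bar P\,y\cdot Mz)$ cancel, their
coefficient being $2+2-4$.

\subsubsection*{The fields $x_0,\phi,\chi_0$}

For a real charge with $Z_\perp=0$, and with $\kappa=2/\sqrt3$, eq.\
(\ref{taylor}) gives
\begin{align*}
\delta|Z|^2&=2\,\re(x_0Z_n\bar Z)+|x_0|^2\big(|Z|^2+|Z_n|^2\big)
 +\kappa\,\re(x_0^2\bar Z\bar Z_n)\,,\\
\delta|Z_n|^2&=2\,\re\big[x_0(Z_n\bar Z+\kappa\bar Z_n^2)\big]
 +|x_0|^2\big(|Z|^2+(1+2\kappa^2)|Z_n|^2\big)
 +3\kappa\,\re(x_0^2\bar Z\bar Z_n)\,.
\end{align*}
The quadratic terms yield $d_\parallel$ and $\omega$. The linear term of
$V_{\rm R}$ is $2\,\re(x_0T)$, and by (\ref{r3}) that of $V_{\rm NS}$ is its
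opposite. The dilaton factors then produce $4\phi\,\re(x_0T)$, as well as
$(2V_{\rm NS}+8V_{\rm R})\phi^2=4V_{\rm R}\phi^2$. The shift
$F\to F+\chi_0\Gamma$ changes $T$ by $2S\chi_0$ to first order. By (\ref{r2})
it changes $V_{\rm R}$ by $(|P|^2+|p|^2)\chi_0^2$. Collecting these terms gives
(\ref{Vpar}).

\end{document}
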